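\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pd}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\Jpi}{\mathcal{J}\pi}
\newcommand{\Mor}{\mathcal{M}(\pi)}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pb}{^\star}

\begin{document}

\title[Critical points for an arbitrary source algebroid]
{Classical field theory on Lie algebroids: critical points for an arbitrary source algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the action of a Lagrangian whose fields are the Lie algebroid morphisms splitting a projection $E\to F$. The algebroid $F$ is arbitrary, and every compactly supported variation through morphisms is allowed. Near a point where the anchor of $F$ has rank at least two, a morphism is critical if and only if it solves the Euler-Lagrange equations, and if and only if it admits Lagrange multipliers. The bound on the rank is sharp. We give necessary and sufficient conditions for global criticality when $F$ has no relatively compact leaf and when $F$ is transitive, hence for every tangent bundle. We also obtain the multisymplectic field equations of Mart\'{\i}nez from a variational principle, whether or not $F$ is unimodular.
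\end{abstract}

\maketitle

\section{Introduction}

Lagrangian Mechanics on Lie algebroids goes back to Weinstein~\cite{We}, and it was carried over to first order field theories by Mart\'{\i}nez~\cite{M1}. In his setting the field bundle is a surjective morphism $\pi\colon E\to F$, and the fields are those sections of $\pi$ which are morphisms. For a tangent bundle $F=TN$ he derived the Euler-Lagrange equations from an action, and he asked for a variational principle valid for other $F$. In~\cite{M2} he obtained field equations for general $F$ from a multisymplectic form. Their variational description was again limited to $F=TN$, as it is in~\cite{Survey,Bruce}.

A second question arises already for $F=TN$. The problem posed in~\cite{M1} is to find the critical points of the action on the set of all morphisms, but the variations used there are only the flows of compactly supported sections of $\ker\pi$. That argument shows that the equations are necessary. It does not decide whether a solution is stationary along the other curves of morphisms, and in general it is not. In dimension one this point is dealt with in~\cite{M3} by giving the space of paths a finer manifold structure, in which the other curves are not smooth.

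In this paper we address both questions, keeping all the variations and making no integrability assumption. The equations for general $F$ follow from an integration by parts, and the real issue is their sufficiency. Theorem~\ref{local} shows that they are sufficient near any point where the anchor of $F$ has rank at least two, and that Lagrange multipliers exist there. Thus the strictly abnormal solutions which led~\cite{M1} to avoid multipliers do not occur locally at such points. In rank one, certain charges must also vanish (Theorem~\ref{charges}). Theorems~\ref{twists}, \ref{open} and~\ref{closed} characterize the global critical points when no leaf of $F$ is relatively compact and when $F$ is transitive. Theorem~\ref{range} determines the transitive $F$, in particular the tangent bundles, for which the Euler-Lagrange equations alone always suffice. Theorem~\ref{multi} gives the variational principle for the equations of~\cite{M2}.

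The closest earlier result on sufficiency that we know is due to Castrill\'on L\'opez, Garc\'{\i}a and Rodrigo~\cite{CGR}. For flat principal connections, that is, for $F=TN$ and $E$ an Atiyah algebroid, they proved under a cohomological hypothesis that Euler-Poincar\'e reduction, the problem of Lagrange and the multiplier rule have the same critical sections. Our tools come from deformation theory. The linearized constraints form a vertical version of the complex of the adjoint representation up to homotopy~\cite{AC}, and Lemma~\ref{propagation} is a form of the homotopy invariance studied in~\cite{JM,BF}. Removing the exact part of a deformation by a flow is Moser's method, used for groupoid morphisms in~\cite{Ca}. In the transitive case we also use the classical description of flat connections by cocycles and the method of Kuranishi~\cite{Ku}.

We proceed as follows. Section~\ref{prelim} collects what we need from~\cite{M1}, and section~\ref{variations} studies the variations of a morphism. In section~\ref{variational} we derive the equations and prove the local theorem. Section~\ref{global} treats the global problem and section~\ref{multisymplectic} the multisymplectic equations. The examples in section~\ref{examples} show what happens when the hypotheses fail.

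\subsection*{Notation}
Manifolds have no boundary, and all objects are smooth unless otherwise stated. We write $\Sec(B)$ for the sections of a bundle $B$, $d$ for the differential of a Lie algebroid, and $\Phi\pb$ for the pullback of forms by a vector bundle map. A dot denotes the derivative with respect to the parameter $s$. Repeated tensor indices are summed.

\section{Preliminaries on Lie algebroids}\label{prelim}

For the general theory we refer to~\cite{Mack}. Throughout, $\pi\colon E\to F$ is a fiberwise surjective morphism of Lie algebroids over a fiber bundle $\nu\colon M\to N$, and $K=\ker\pi$.

\subsection*{Jets and morphisms}
The affine bundle $\Jpi\to M$ has as fiber over $m$ the linear right inverses of $\pi\colon E_m\to F_{\nu(m)}$. A linear section $\Phi$ of $\pi$, with base map $\phi\colon N\to M$, is the same thing as a section of $\Jpi\to N$. The set of those which are morphisms is denoted by $\Mor$.

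Take fibered coordinates $(x^i,u^A)$ on $M$, a local basis $\{\bar e_a\}$ of $F$, sections $e_a$ of $E$ projecting to $\bar e_a$, and a local basis $\{e_\alpha\}$ of $K$. With $X_a=\rho_F(\bar e_a)$ we write
\begin{gather*}
\rho_E(e_a)=X_a+\rho^A_a\pd{}{u^A},\qquad \rho_E(e_\alpha)=\rho^A_\alpha\pd{}{u^A},\\
[e_a,e_b]=C^c_{ab}e_c+C^\gamma_{ab}e_\gamma,\qquad
[e_a,e_\beta]=C^\gamma_{a\beta}e_\gamma,\qquad
[e_\alpha,e_\beta]=C^\gamma_{\alpha\beta}e_\gamma .
\end{gather*}
The $C^c_{ab}$ are the structure functions of $F$. The relation $\Phi(\bar e_a)=e_a+y^\alpha_ae_\alpha$ defines coordinates $(x^i,u^A,y^\alpha_a)$ on $\Jpi$. Applying $d\Phi\pb-\Phi\pb d$ to $u^A$ and to $e^\alpha$ we get the expressions
\begin{equation}\label{R}
\begin{aligned}
R^A_a&=X_au^A-\rho^A_a-\rho^A_\alpha y^\alpha_a,\\
R^\alpha_{ab}&=X_ay^\alpha_b-X_by^\alpha_a-C^c_{ab}y^\alpha_c+C^\alpha_{ab}
+C^\alpha_{a\gamma}y^\gamma_b-C^\alpha_{b\gamma}y^\gamma_a+C^\alpha_{\beta\gamma}y^\beta_ay^\gamma_b ,
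\end{aligned}
\end{equation}
and $\Phi\in\Mor$ if and only if $R=0$. (The term $C^\alpha_{ab}$ is printed with the opposite sign in~\cite{M1}.)

\subsection*{Complete lifts}
The following facts are proved for arbitrary $F$ in~\cite[\S\S2, 5]{M1}. A section $\sigma$ of $K$ has a local flow $\Psi_s$ by automorphisms of $E$, which covers the flow of $\rho_E(\sigma)$ and satisfies $\pi\circ\Psi_s=\pi$. Composition with $\Psi_s$ is a local flow on $\Jpi$, with generator
\begin{equation}\label{lift}
X^{(1)}_\sigma=\rho^A_\alpha\sigma^\alpha\pd{}{u^A}
+\bigl(\sigma^\alpha_{|a}+Z^\alpha_{a\beta}\sigma^\beta\bigr)\pd{}{y^\alpha_a},
\qquad Z^\alpha_{a\beta}=C^\alpha_{a\beta}+C^\alpha_{\gamma\beta}y^\gamma_a .
\end{equation}
Here $f_{|a}=\rho_E(e_a+y^\alpha_ae_\alpha)f$, which along a morphism equals $X_a(f\circ\phi)$. Time-dependent sections have flows with the same properties~\cite[Appendix~A]{CF}.

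\section{Variations of a morphism}\label{variations}

Fix $\Phi\in\Mor$, and put $W=\phi^*K$ and $V=\phi^*\ker T\nu$.

\begin{definition}
A variation of $\Phi$ is a smooth family $\Phi_s\in\Mor$, $|s|<\varepsilon$, such that $\Phi_0=\Phi$ and $\Phi_s=\Phi$ outside a compact subset of $N$ independent of $s$. Its velocity is $\dot\Phi_0$.
\end{definition}

By~\eqref{lift}, the value of $X^{(1)}_\sigma$ along $\Phi$ depends only on $\sigma\circ\phi$. So every $\sigma\in\Sec(W)$ determines a vector field $D\sigma$ along $\Phi$, vertical over $N$, with components
\[
(D\sigma)^A=\rho^A_\alpha\sigma^\alpha,\qquad
(D\sigma)^\alpha_a=\nabla_a\sigma^\alpha:=X_a\sigma^\alpha+Z^\alpha_{a\beta}\sigma^\beta .
\]
We identify $F^*\otimes W$ with the vectors along $\Phi$ tangent to the fibers of $\Jpi\to M$. Then $D(f\sigma)=fD\sigma+df\otimes\sigma$ for $f\in C^\infty(N)$. A local or global solution of $Dz=0$ will be called a \emph{stabilizer} of $\Phi$.

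\begin{lemma}\label{integration}
If $D\sigma$ has compact support, it is the velocity of a variation. The support of $\sigma$ need not be compact.
\end{lemma}
\begin{proof}
Since $\phi(N)$ is a closed submanifold of $M$, we can extend $\sigma$ to a section of $K$. Its complete lift vanishes at $\Phi(n)$ for $n$ outside a compact set. The flow fixes these points, and by compactness it is defined for a uniform time at the remaining points $\Phi(n)$. Hence $\Psi_s\circ\Phi$ is the required variation.
\end{proof}

\subsection*{The linearized constraints}
Using a fiberwise exponential map, identify a neighborhood of $\phi(N)$ with a neighborhood of the zero section of $V$. Over it, identify $K$ with $\nu^*W$ and choose a splitting of $E\to\nu^*F$ which extends $\Phi$. We take the coordinates $u^A$ and the bases $e_\alpha$, $e_a$ induced by local bases of $V$, $W$ and $F$. Put
\[
B^0=W,\qquad B^1=V\oplus(F^*\otimes W),\qquad
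B^2=(F^*\otimes V)\oplus(\textstyle\bigwedge^2F^*\otimes W).
\]
Sections of $\pi$ near $\Phi$ become sections of $B^1$, with $\Phi$ the zero section, and $R$ takes values in $\Sec(B^2)$. We denote the linearization of $R$ at $0$ again by $D$. For $\xi=(v^A,w^\alpha_a)\in\Sec(B^1)$ it is
\begin{equation}\label{D1}
\begin{aligned}
(D\xi)^A_a&=X_av^A-\pd{\rho^A_a}{u^B}v^B-\rho^A_\alpha w^\alpha_a,\\
(D\xi)^\alpha_{ab}&=\nabla_aw^\alpha_b-\nabla_bw^\alpha_a-C^c_{ab}w^\alpha_c+\pd{C^\alpha_{ab}}{u^B}v^B,
\end{aligned}
\end{equation}
where $\nabla_aw^\alpha_b=X_aw^\alpha_b+C^\alpha_{a\gamma}w^\gamma_b$ and all coefficients are evaluated at $u=0$. Every velocity $\xi$ satisfies $D\xi=0$. By Lemma~\ref{integration} and locality, $D\circ D=0$.

\subsection*{Propagation along the leaves}
A \emph{cylinder} is an open subset of $N$ of the form $I\times\Sigma$, with $I$ an open interval, on which $\partial_t=\rho_F(\eta)$ for some section $\eta$ of $F$. Here $t$ is the coordinate on $I$. By the flow box theorem, every point where $\rho_F\ne0$ lies in a cylinder.

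On a cylinder we have the contractions $i\colon B^1\to B^0$ and $i\colon B^2\to B^1$,
\[
i(v,w)=(\eta^aw^\alpha_a),\qquad i\zeta=(\eta^a\zeta^A_a,\ \eta^a\zeta^\alpha_{ab}).
\]
Set $T=iD$ on $\Sec(B^0)$ and $T=iD+Di$ on $\Sec(B^1)$, so that $TD=DT$ on $\Sec(B^0)$. In a basis with $\bar e_1=\eta$ we find from~\eqref{D1}
\begin{equation}\label{T}
\begin{gathered}
(T\sigma)^\alpha=\partial_t\sigma^\alpha+C^\alpha_{1\gamma}\sigma^\gamma,\qquad
(T\xi)^A=\partial_tv^A-\pd{\rho^A_1}{u^B}v^B,\\
(T\xi)^\alpha_b=\partial_tw^\alpha_b+C^\alpha_{1\gamma}w^\gamma_b-C^c_{1b}w^\alpha_c+\pd{C^\alpha_{1b}}{u^B}v^B .
\end{gathered}
\end{equation}
In both degrees, $T$ is $\partial_t$ plus an operator of order zero.

\begin{lemma}\label{propagation}
Let $\xi\in\Sec(B^1)$ satisfy $D\xi=0$ on a cylinder $I\times\Sigma$, and let $I_0\subset I$ be a nonempty open interval. Every solution of $D\sigma=\xi$ on $I_0\times\Sigma$ extends uniquely to a solution on $I\times\Sigma$.
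\end{lemma}
\begin{proof}
A solution satisfies the linear ordinary differential equation $T\sigma=i\xi$, which gives uniqueness. Extend $\sigma$ as a solution of this equation and put $\xi'=\xi-D\sigma$. Then $i\xi'=0$ and $D\xi'=0$, so that $T\xi'=0$. Since $\xi'$ vanishes on $I_0\times\Sigma$, it vanishes everywhere by~\eqref{T}.
\end{proof}

\section{Variational Calculus}\label{variational}

\subsection*{Variational problem}
Let $L\in C^\infty(\Jpi)$ and let $\mu$ be a positive density on $N$. The derivative of the action $\int_NL(\Phi)\,\mu$ along a variation with velocity $\xi$ is
\[
\ell(\xi)=\int_N\langle P,\xi\rangle\,\mu,\qquad
\langle P,\xi\rangle=\pd{L}{u^A}v^A+p^a_\alpha w^\alpha_a,\qquad p^a_\alpha=\pd{L}{y^\alpha_a},
\]
where the derivatives of $L$ are evaluated along $\Phi$. This makes sense even if the action itself diverges.

\begin{definition}
A morphism $\Phi\in\Mor$ is critical if $\ell(\xi)=0$ for the velocity $\xi$ of every variation. It is normal if there is $\lambda\in\Sec(B^{2*})$ such that $\int(L-\langle\lambda,R\rangle)\mu$ is stationary at $\Phi$ for all compactly supported unconstrained variations.
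\end{definition}

With $D^*$ the formal adjoint with respect to $\mu$, normality means $P=D^*\lambda$. A normal morphism is critical, because velocities satisfy $D\xi=0$. We say that $\Phi$ is critical or normal \emph{on} an open set $U$ if it is so for the problem restricted to $U$.

\subsection*{Equations for critical sections}
To $\sigma\in\Sec(W)$ we associate the vector field $J_\sigma=\sigma^\alpha p^a_\alpha X_a$ on $N$. Intrinsically, $J_\sigma f=\langle P,df\otimes\sigma\rangle$. The Leibniz rule for the divergence with respect to $\mu$ gives
\begin{equation}\label{parts}
\langle P,D\sigma\rangle=\dv J_\sigma-\delta L_\alpha\sigma^\alpha,
\end{equation}
where
\begin{equation}\label{EL}
\delta L_\alpha=X_a(p^a_\alpha)+(\dv X_a)\,p^a_\alpha-Z^\gamma_{a\alpha}p^a_\gamma-\rho^A_\alpha\pd{L}{u^A}.
\end{equation}
Thus $\delta L=-D^*P$ is a section of $W^*$. We call $\delta L=0$ the \emph{Euler-Lagrange equations}. For $F=TN$ and coordinates in which $\mu$ is the standard density, they are the equations of~\cite{M1}. Integrating~\eqref{parts} and using Lemma~\ref{integration}, we obtain for every $F$ what the argument of~\cite{M1} gives for $TN$.

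\begin{proposition}\label{necessary}
We have $\delta L=0$ if and only if $\ell(D\sigma)=0$ for every compactly supported $\sigma\in\Sec(W)$, that is, if and only if the action is stationary along the flows of compactly supported sections of $K$. In particular, every critical morphism satisfies $\delta L=0$.
\end{proposition}

We now prove the local converse.

\begin{theorem}\label{local}
Let $F$ be any Lie algebroid, and let $n\in N$ be a point where $\rho_F$ has rank at least two. Then $n$ has arbitrarily small open neighborhoods $U$, depending only on $F$, such that for all $\pi$, $L$, $\mu$ and all $\Phi\in\Mor$ the following are equivalent:
\begin{enumerate}
\item $\Phi$ is critical on $U$;
\item $\delta L=0$ on $U$;
\item $\Phi$ is normal on $U$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only $(2)\Rightarrow(3)$ remains to be shown. Take a small cylinder $U=I\times\Sigma$ with $n\in\{0\}\times\Sigma$. There is a section $\eta'$ of $F$ such that $Y=\rho_F(\eta')$ is independent of $\partial_t$ at $n$. After subtracting a multiple of $\eta$ we have $Yt=0$. Shrink $I$ and $\Sigma$ so that $\bar e_1=\eta$ and $\bar e_2=\eta'$ are part of a basis on $U$, and $\{0\}\times\Sigma$ is a coordinate box in which $Y$ is a coordinate vector field. Then $U$ is contractible, and $V$ and $W$ are trivial over it.

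The adjoint $T^*$ is $-\partial_t$ plus an operator of order zero. Hence $T^*\beta=P$ has a solution $\beta=(\beta_A,\beta^a_\alpha)\in\Sec(B^{1*}|_U)$ with any prescribed value on $t=0$. For such a solution,
\[
P=D^*(i^*\beta)+i^*(D^*\beta),\qquad T^*(D^*\beta)=D^*T^*\beta=D^*P=0 .
\]
Suppose that $D^*\beta=0$ on $t=0$. Then the second identity gives $D^*\beta=0$ on $U$, and the first shows that $\lambda=i^*\beta$ is a multiplier.

It remains to choose the initial value. We have
\[
(D^*\beta)_\alpha=\rho^A_\alpha\beta_A-X_a\beta^a_\alpha-(\dv X_a)\beta^a_\alpha+C^\gamma_{a\alpha}\beta^a_\gamma .
\]
On $t=0$ let $\beta^2_\alpha=g_\alpha$, and let all other components vanish. The equation $T^*\beta=P$ expresses $\partial_t\beta|_{t=0}$ as a pointwise affine function of $g$. The only derivative tangent to $\Sigma$ which survives in $D^*\beta|_{t=0}$ is $Yg$. Therefore
\[
D^*\beta|_{t=0}=-Yg+\mathsf{A}g+\mathsf{b}
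\]
for a smooth matrix $\mathsf{A}$ and a smooth vector $\mathsf{b}$ on $\Sigma$. Since $\Sigma$ is a flow box for $Y$, the linear ordinary differential equation $Yg=\mathsf{A}g+\mathsf{b}$ has a smooth solution on $\Sigma$.
\end{proof}

The rank of $\rho_F$ need not be constant near $n$, and nothing is assumed about the rank of $\rho_E$ or the regularity of $L$. If all leaves of $F$ have dimension at least two, the solutions of $\delta L=0$ are therefore exactly the morphisms which are critical near every point.

\subsection*{Noether charges}
Suppose now that $N=I\times\Sigma$ is a cylinder and that $\delta L=0$. We call a stabilizer $z$ \emph{spatially compact} if it is supported in $I\times C$ with $C\subset\Sigma$ compact. By~\eqref{parts} we have $\dv J_z=0$, so the flux $Q(z)$ of $J_z$ through $\{t\}\times\Sigma$ does not depend on $t$. If $f=f(t)$ is $0$ near the lower end of $I$ and $1$ near the upper end, then
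\begin{equation}\label{Q}
Q(z)=\int_N(J_zf)\,\mu=\ell\bigl(D(fz)\bigr).
\end{equation}

\begin{theorem}\label{charges}
On a cylinder, $\Phi\in\Mor$ is critical if and only if $\delta L=0$ and $Q(z)=0$ for every spatially compact stabilizer $z$.
\end{theorem}
\begin{proof}
The field $D(fz)=df\otimes z$ has compact support, so it is a velocity by Lemma~\ref{integration}. Together with Proposition~\ref{necessary} this proves necessity.

Conversely, let $\xi$ be a velocity supported in $[t_0,t_1]\times C$. By Lemma~\ref{propagation}, $\xi=D\sigma$ with $\sigma=0$ for $t<t_0$. By the same lemma, the restriction of $\sigma$ to $t>t_1$ extends to a stabilizer $z$. Uniqueness shows that $\sigma$ and $z$ vanish on $I\times(\Sigma\setminus C)$. Thus $z$ is spatially compact and $\sigma-fz$ has compact support. Proposition~\ref{necessary} and~\eqref{Q} give $\ell(\xi)=Q(z)=0$.
\end{proof}

This gives a local criterion at the points of rank one. It also solves the global problem for $F=T\R\times F'$, with $F'$ arbitrary.

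\section{Global criteria}\label{global}

\subsection*{Algebroids without relatively compact leaves}
The kernel of $\rho_E$ at $\phi(n)$ is a Lie algebra, and it contains $\Phi(h)$ for all $h\in\ker\rho_F(n)$. We consider the subalgebra
\[
\z_n=\z_n(\Phi)=\bigl\{\,k\in W_n \bigm| \rho_E(k)=0,\ [\Phi(h),k]=0\text{ for all }h\in\ker\rho_F(n)\,\bigr\}.
\]
It depends only on $\phi(n)$ and on the restriction of $\Phi$ to $\ker\rho_F(n)$. Every stabilizer $z$ takes values in $\z$. Indeed, $(Dz)^A=0$ says that $\rho_E(z)=0$, and then $[\Phi(h),z(n)]=h^a\nabla_az=0$.

We call \emph{twist} a variation of the form $\Phi+\kappa_s$, where $\kappa_s\in\Sec(F^*\otimes W)$ vanishes on $\ker\rho_F$ and takes values in $\z$. For such sections the constraints~\eqref{R} reduce to
\begin{equation}\label{MC}
d^\nabla\kappa_s+\tfrac12[\kappa_s,\kappa_s]=0,
\end{equation}
which involves the structure functions of $E$ only at the points of $\phi(N)$.

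\begin{theorem}\label{twists}
Assume that no leaf of $F$ is relatively compact. Then every variation of $\Phi$ has, for small $s$, the form $\Psi_s\circ(\Phi+\kappa_s)$, where $\Phi+\kappa_s$ is a twist and $\Psi_s$ is the flow of a compactly supported time-dependent section of $K$.

Consequently, $\Phi$ is critical if and only if $\delta L=0$ and $\ell(\dot\kappa_0)=0$ for every twist. If $\z_n=0$ on a dense subset of $N$, then $\Phi$ is critical if and only if $\delta L=0$.
\end{theorem}
\begin{proof}
Let $\Phi_s$, $s\in S=(-\varepsilon,\varepsilon)$, be a variation equal to $\Phi$ outside the compact set $C$, and let $D_s$ be the operator of $\Phi_s$. Regard $F\times S\to N\times S$ and $E\times S\to M\times S$ as Lie algebroids in which $s$ is a parameter. The family $\Phi_s$ is a single morphism between them. The field $\xi=\dot\Phi_s$ along this morphism satisfies the linearized constraints, as one sees by translating $s$.

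Let $O\subset N\times S$ be the open set of points near which $\dot\Phi_s=D_s\sigma_s$ has a solution smooth in $(n,s)$. Applying Lemma~\ref{propagation} in flow boxes, we see that along an integral curve of the anchor of a section the set of times spent in $O$ is closed as well as open. So $O$ is a union of leaves of $F\times S$. It contains $(N\setminus C)\times S$, which meets every leaf by hypothesis. Hence $O=N\times S$.

After shrinking $S$, we can cover $C$ by relatively compact open sets $U_1,\dots,U_m$ with solutions $\sigma_{i,s}$ on $U_i\times S$. Put $U_0=N\setminus C$ and $\sigma_{0,s}=0$. Take a subordinate partition of unity $\chi_i$ and set $\sigma_s=\sum_i\chi_i\sigma_{i,s}$. On $U_j$ we have
\[
b_s:=\dot\Phi_s-D_s\sigma_s=\sum_id\chi_i\otimes(\sigma_{j,s}-\sigma_{i,s}).
\]
The differences $\sigma_{j,s}-\sigma_{i,s}$ are stabilizers of $\Phi_s$. Thus $b_s$ is tangent to the fibers of $\Jpi\to M$, vanishes on $\ker\rho_F$, and takes values in $\z(\Phi_s)$. Both $\sigma_s$ and $b_s$ are supported in a fixed compact set.

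Shrinking $S$ again, extend $\sigma_s$ from $\phi_s(N)$ to a time-dependent section of $K$ supported in a fixed compact set. Let $\Psi_s$ be its flow and put $\Phi'_s=\Psi_s^{-1}\circ\Phi_s\in\Mor$. Differentiating $\Phi_s=\Psi_s\circ\Phi'_s$ gives $\dot\Phi'_s=\Psi_s^{-1}\circ b_s$. Hence the base map of $\Phi'_s$ and its restriction to $\ker\rho_F$ do not depend on $s$, and $\z(\Phi'_s)=\z(\Phi)$. The automorphism $\Psi_s^{-1}$ maps $\z(\Phi_s)$ onto $\z(\Phi'_s)$, so $\dot\Phi'_s$ takes values in $\z(\Phi)$. Integrating in $s$, we conclude that $\Phi'_s=\Phi+\kappa_s$ is a twist.

Finally, $\dot\Phi_0=D\sigma_0+\dot\kappa_0$, and the criterion follows from Proposition~\ref{necessary}. If $\z$ vanishes on a dense set, then $\kappa_s=0$ by continuity.
\end{proof}

\subsection*{Transitive algebroids over a noncompact base}
In the rest of this section $F$ is transitive and $N$ is connected. We first check that $\z$ is then a flat bundle of Lie algebras.

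By~\eqref{D1}, the first component of $D\circ D=0$ says that $\rho_E\colon W\to V$ intertwines $\nabla$ with an $F$-connection on $V$. So this map has constant rank, and its kernel $\mathfrak{k}$ is preserved by $\nabla$. The second component says that $\nabla$ is flat on $\mathfrak{k}$. By the Jacobi identity it acts there by derivations. Now $\z$ is the kernel of the $F$-equivariant map $\mathfrak{k}\to(\ker\rho_F)^*\otimes\mathfrak{k}$ which sends $k$ to $h\mapsto\nabla_hk$. It is therefore an invariant subbundle, and on it $\nabla$ descends to an ordinary flat connection. The twists are the curves of solutions of~\eqref{MC} in $\Omega^1(N;\z)$ which start at $0$ and are supported in a fixed compact set.

Let $\mathcal G$ be the associated flat bundle of simply connected Lie groups. Choose a locally finite good cover $\{U_i\}$ of $N$ by relatively compact sets, with a subordinate partition of unity $\chi_i$. The parallel sections of $\mathcal G$ over a nonempty $U_i\cap U_j$ form a finite-dimensional Lie group $G_{ij}$. By a \emph{curve of cocycles} we mean a family of smooth curves $g_{ij}(s)\in G_{ij}$, all but finitely many of them constant, with $g_{ij}(0)=1$ and $g_{ij}g_{jk}=g_{ik}$ on triple intersections. Each $z_{ij}=\dot g_{ij}(0)$ is a stabilizer on $U_i\cap U_j$.

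\begin{theorem}\label{open}
Let $F$ be transitive and $N$ connected and noncompact. Then $\Phi\in\Mor$ is critical if and only if $\delta L=0$ and, for every curve of cocycles,
\begin{equation}\label{flux}
\sum_{i,j}\int_N\chi_i\,(J_{z_{ij}}\chi_j)\,\mu=0 .
\end{equation}
\end{theorem}
\begin{proof}
Given a twist, \eqref{MC} allows us to write $\kappa_s=h_i^{-1}\nabla h_i$ on $U_i$, where $h_i(s)$ is the section of $\mathcal G$ equal to $1$ at a chosen point of $U_i$. We have $h_i(0)=1$, and $h_i\equiv1$ for all but finitely many $i$. The sections $g_{ij}=h_ih_j^{-1}$ are parallel and form a curve of cocycles.

Conversely, given a curve of cocycles, put $\vartheta_i=\sum_k\chi_k\,\dot g_{ik}g_{ik}^{-1}$ on $U_i$, and solve $\dot h_ih_i^{-1}=\vartheta_i$ with $h_i(0)=1$. The cocycle identity gives $\vartheta_i=\dot g_{ij}g_{ij}^{-1}+\operatorname{Ad}_{g_{ij}}\vartheta_j$. So $g_{ij}h_j$ solves the same initial value problem as $h_i$, and $h_i=g_{ij}h_j$. Again $h_i\equiv1$ for all but finitely many $i$. The forms $h_i^{-1}\nabla h_i$ therefore glue to a twist $\kappa_s$.

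In both cases $\dot\kappa_0=\nabla\dot h_i(0)$ on $U_i$, and $z_{ij}=\dot h_i(0)-\dot h_j(0)$. The section $\sigma=\sum_j\chi_j\dot h_j(0)$ has compact support, and
\[
\dot\kappa_0-D\sigma=\sum_{i,j}\chi_i\,d\chi_j\otimes z_{ij}.
\]
If $\delta L=0$, it follows that $\ell(\dot\kappa_0)$ is the left hand side of~\eqref{flux}. We conclude by Theorem~\ref{twists}.
\end{proof}

We can now say exactly when no condition beyond $\delta L=0$ is ever needed.

\begin{theorem}\label{range}
For a transitive Lie algebroid $F$ over a connected manifold $N$, the following are equivalent:
\begin{enumerate}
\item for all $\pi\colon E\to F$ and all $L$, every $\Phi\in\Mor$ with $\delta L=0$ is critical;
\item $N$ is noncompact, and the compactly supported cohomology $H^1_c(N;\V)$ vanishes for every flat vector bundle $\V\to N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). For a twist, $\dot\kappa_0$ is closed by~\eqref{MC}. Hence $\dot\kappa_0=\nabla\sigma=D\sigma$ for a compactly supported $\sigma\in\Sec(\z)$, and (1) follows from Proposition~\ref{necessary} and Theorem~\ref{twists}.

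If $N$ is compact, take $M=N\times\R$ and $E=\nu^*F$, with the coordinate $u\in\R$ as a parameter, and let $L=u$. Since $K=0$, the equations $\delta L=0$ are empty. The morphisms $u=s$ show that $u=0$ is not critical.

Suppose finally that a closed form $b$ represents a nonzero class in $H^1_c(N;\V)$. By Poincar\'e duality there is a closed form $\beta$ of degree $\dim N-1$, with values in $\V^*$ twisted by the orientation bundle, such that $\int_N\beta\wedge b\ne0$. Let $E=F\ltimes\V$ over $M=N$, where $F$ acts through its anchor. Then $\Jpi=F^*\otimes\V$, and $\Mor$ consists of the closed $\V$-valued 1-forms on $F$. Choose a right inverse $\jmath$ of $\rho_F$ and define $L$ by $L(y)\mu=\beta\wedge(y\circ\jmath)$. At $y=0$ we have $\ell(D\sigma)=\int\beta\wedge\nabla\sigma=0$ for compactly supported $\sigma$, so $\delta L=0$. But along the variation $y=s\,b\circ\rho_F$ the action has derivative $\int\beta\wedge b\neq0$.
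\end{proof}

Condition (2) holds for $N=\R\times\Sigma$ with $\Sigma$ connected and noncompact, because $H^1_c(\R\times\Sigma;\V)\cong H^0_c(\Sigma;\V|_\Sigma)=0$. In particular it holds for $\R^r$ with $r\ge2$.

\subsection*{Transitive algebroids over a compact base}
Let $N$ be compact. Choose metrics on the bundles $B^k$, and use them to identify these bundles with their duals. The symbol of $D$ at a nonzero covector $\tau$ is exterior multiplication by $\rho_F^*\tau\neq0$, so the symbol sequence $0\to B^0\to B^1\to B^2$ is exact. Therefore $D^*D$ on $B^0$ and $\Delta=D^*D+DD^*$ on $B^1$ are elliptic. Let $H=\ker\Delta$, a finite-dimensional space, and let $\Pi$ be the orthogonal projection onto it.

\begin{theorem}\label{closed}
Let $F$ be transitive and $N$ compact. For small $h\in H$ the equation
\begin{equation}\label{Ku}
D^*R(\xi)+DD^*\xi+\Pi\xi=h
\end{equation}
has a unique small solution $\xi(h)\in\Sec(B^1)$, which depends smoothly on $h$. Let $\mathcal Z=\{h\mid R(\xi(h))=0\}$. Then $\Phi$ is critical if and only if $\delta L=0$ and $\ell(\dot h(0))=0$ for every smooth curve $h(s)$ in $\mathcal Z$ with $h(0)=0$.
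\end{theorem}
\begin{proof}
Let $\mathcal C^k$ denote the H\"older space $C^{k,1/2}$. Smallness of $\xi$ refers to $\mathcal C^2$. By~\eqref{R}, $R(\xi)=D\xi+q(\xi)$, where $q$ is a smooth fiber preserving map, without derivatives, which vanishes to second order on the zero section. The left hand side of~\eqref{Ku} is thus $(\Delta+\Pi)\xi+D^*q(\xi)$. This is a smooth map from a neighborhood of $0$ in $\mathcal C^2$ to $\mathcal C^0$, and its derivative $\Delta+\Pi$ at $0$ is invertible. The inverse function theorem gives $\xi(h)=h+O(|h|^2)$. The identity $\xi=(\Delta+\Pi)^{-1}(h-D^*q(\xi))$ gains one derivative at each use, so $h\mapsto\xi(h)$ is smooth into every $\mathcal C^k$. A curve in $\mathcal Z$ therefore gives a variation with velocity $\dot h(0)$, which proves necessity.

Conversely, let $\xi_s$ be a variation. Regard $\sigma\in\Sec(W)$ as a section of $K=\nu^*W$, and let $G(\sigma,\xi)$ be the image of $\xi$ under the time one flow of $X^{(1)}_\sigma$. By~\eqref{lift}, $G(\sigma,\xi)(n)$ is a smooth function of $\xi(n)$ and of the 1-jet of $\sigma$ at $n$, defined when both are small. Moreover $G(0,\xi)=\xi$ and $\partial_\sigma G(0,0)=D$.

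Consider the equation $D^*G(\sigma,\xi_s)=0$ for $\sigma\in\mathcal C^3\cap(\ker D)^\perp$. Its left hand side lies in $\mathcal C^1\cap(\ker D)^\perp$. Its derivative in $\sigma$ at $\sigma=0$, $s=0$ is $D^*D$, an isomorphism between these two spaces. So there is a smooth curve of solutions $\sigma_s$ with $\sigma_0=0$.

The section $\xi'_s=G(\sigma_s,\xi_s)\in\mathcal C^2$ satisfies $R(\xi'_s)=0$. This holds for smooth $\sigma$ because flows are automorphisms, and it follows in general by approximation in $C^2$. Since also $D^*\xi'_s=0$, it solves~\eqref{Ku} with $h(s)=\Pi\xi'_s$. Hence $\xi'_s=\xi(h(s))$ and $h(s)\in\mathcal Z$. Differentiating gives $\dot h(0)=\dot\xi_0+D\dot\sigma_0$. If $\delta L=0$, then~\eqref{parts} yields $\ell(\dot\xi_0)=\ell(\dot h(0))$, which proves sufficiency.
\end{proof}

\section{The multisymplectic equations}\label{multisymplectic}

Let $F$ be again arbitrary, of rank $r$ as a vector bundle, and let $\omega$ be a nowhere vanishing section of $\bigwedge^rF^*$. In a basis with $\omega=\bar e^1\wedge\dots\wedge\bar e^r$, the field equations of~\cite{M2} for $\Phi\in\Mor$ are
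\[
\delta^\omega L_\alpha:=X_a(p^a_\alpha)+C^b_{ba}\,p^a_\alpha-Z^\gamma_{a\alpha}p^a_\gamma-\rho^A_\alpha\pd{L}{u^A}=0 .
\]
Comparison with~\eqref{EL} gives
\begin{equation}\label{modular}
\delta L_\alpha-\delta^\omega L_\alpha=\theta_a\,p^a_\alpha,\qquad\theta_a=\dv X_a+C^b_{ab}.
\end{equation}
The form $\theta$ is the modular cocycle of Evens, Lu and Weinstein~\cite{ELW}, and $F$ is called unimodular when it is exact.

To treat the other algebroids we integrate $L\omega$ itself. By a \emph{parametrization} of $F$ we mean a fiberwise invertible morphism $\Gamma\colon T\R^r\to F$. Every point of $N$ lies in the image of the base map of a parametrization. Indeed, every Lie algebroid is integrated by a local Lie groupoid~\cite[\S5]{CF}, and we can restrict the right Maurer-Cartan form to a ball around the unit in a source fiber. For a parametrization $\Gamma$ we consider the action
\[
\mathcal S_\Gamma(\Xi)=\int_{\R^r}L(\Xi_x\circ\Gamma_x^{-1})\;\Gamma\pb\omega
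\]
on the set of all morphisms $\Xi\colon T\R^r\to E$ with $\pi\circ\Xi=\Gamma$.

\begin{theorem}\label{multi}
\begin{enumerate}
\item There is a density $\mu$ such that $\delta L=0$ and $\delta^\omega L=0$ have the same solutions, for all $\pi$ and $L$, if and only if $F$ is unimodular.
\item For every $F$ with $r\ge2$, whatever its anchor, $\Phi\in\Mor$ satisfies $\delta^\omega L=0$ if and only if $\Phi\circ\Gamma$ is critical for $\mathcal S_\Gamma$ for every parametrization $\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Replacing $\mu$ by $e^f\mu$ adds $df$ to $\theta$. If $F$ is unimodular we can thus make $\theta=0$ in~\eqref{modular}. Otherwise, for each $\mu$ there is $\eta\in\Sec(F)$ with $\theta(\eta)\not\equiv0$. Take $E=F\times T\R$ and $L=\eta^ay_a+u\dv\rho_F(\eta)$. Then $\delta L=0$ and $\delta^\omega L=-\theta(\eta)$ for every morphism.

(2) Let $\gamma$ be the base map of $\Gamma$ and put $\hat X_a=\Gamma^{-1}(\bar e_a\circ\gamma)$. Since $\Gamma$ is a morphism, $\hat X_a$ is $\gamma$-related to $X_a$ and $[\hat X_a,\hat X_b]=(C^c_{ab}\circ\gamma)\hat X_c$. As $\Gamma\pb\omega(\hat X_1,\dots,\hat X_r)=1$, the divergence of $\hat X_a$ with respect to $\Gamma\pb\omega$ is $C^b_{ba}\circ\gamma$.

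The maps $\Xi$ are the morphisms which split the projection of the fiber product $T\R^r\times_FE$ onto $T\R^r$. In the basis $(\hat X_a,e_a)$, $(0,e_\alpha)$ of this algebroid, the functions $\rho^A_a$, $\rho^A_\alpha$ and $C$ are the pullbacks of those of $E$. So the expression~\eqref{EL} for $\mathcal S_\Gamma$ at $\Phi\circ\Gamma$ is $\delta^\omega L\circ\gamma$. By Proposition~\ref{necessary} and Theorem~\ref{range} for $\R^r$, it vanishes if and only if $\Phi\circ\Gamma$ is critical. Since the images of the maps $\gamma$ cover $N$, the result follows.
\end{proof}

For $r=1$ the same proof gives (2) with the variations of Proposition~\ref{necessary}.

\section{Examples}\label{examples}

\subsection*{Time-dependent Mechanics}
For $F=T\R$ we have $\z=\ker\rho_E\cap W$, and each of its elements extends to a stabilizer. By Theorem~\ref{charges}, a solution of the Euler-Lagrange equations is critical among all admissible curves exactly when its momentum annihilates $\z$.

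\subsection*{Systems with symmetry}
Let $F=TN$ with $N$ connected and noncompact, and suppose that $\z$ has trivial holonomy. If $z$ is parallel and $b$ is a closed real 1-form with compact support, then $\kappa_s=s\,b\otimes z$ defines a twist. The velocities of these twists span the closed compactly supported $\z$-valued 1-forms. By Theorem~\ref{twists} and Poincar\'e duality, a solution of $\delta L=0$ is critical if and only if all the closed forms $i_{J_z}\mu$ are exact.

For instance, let $N=\R\times S^1$ and $E=TN\times\R\to N$, so that the fields are the closed 1-forms $y$. For $L=\frac12(y_t^2-y_x^2)$ and $\mu=dt\,dx$, the field $y=dt$ solves the equations of~\cite{M1}. It is not critical, as the variation $y=(1+sf'(t))\,dt$ shows, with $f$ as in~\eqref{Q}.

\subsection*{Anchors of small rank}
Theorem~\ref{local} fails somewhere in every nonempty open set on which the rank of $\rho_F$ is at most one. If the rank is zero throughout that set, take $E=\nu^*F$ and $L=u$ as in the proof of Theorem~\ref{range}. Every function $u$ is then a solution there, and none is critical on any nonempty open subset.

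Otherwise the set contains a cylinder on which the image of $\rho_F$ is spanned by $\partial_t$. Over it let $E=F\ltimes\R$ with the trivial action, and let $L=g\,\eta^ay_a$, where $g>0$ and $\dv(g\partial_t)=0$. Then $y=0$ is a solution. For any bump function $\psi$ the forms $y=s\psi\,dt$ are closed on $F$, and along them the action has derivative $\int g\psi\,\mu>0$.

Even one point of small rank can matter. Let $F$ be the action algebroid of $\R^2$ on the plane, with $X_1=x^1\partial_1+x^2\partial_2$ and $X_2=x^1\partial_2-x^2\partial_1$. Its anchor has rank two except at the origin. Take $E=F\ltimes\R$ with $[e_1,e]=2e$ and $[e_2,e]=0$, the Lebesgue density, and $L=y_1$. Then $\delta L=\dv X_1-2=0$ identically, and the constraint is $(X_1+2)y_2=X_2y_1$. The variations $(y_1,y_2)=(s\psi,0)$, with $\psi$ a radial bump function, show that $y=0$ is not critical on any neighborhood of the origin.

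\subsection*{Compact leaves}
Let $F=TS^1$ and $M=S^1\times\R^k$. Let $E$ be the trivial line bundle with anchor $\partial_t+f(u)\,\partial/\partial u^1$, where $f\ge0$ and $f(0)=0$. Here $K=0$. A morphism is a periodic integral curve. Along it $u^1$ is monotone, so the morphisms are the constants $u\in f^{-1}(0)$. For $\Phi=\{u=0\}$ and the standard metrics we get $H=\R^k$, $\xi(h)=h$ and $\mathcal Z=f^{-1}(0)$ near $0$. Thus every germ of a closed set occurs in Theorem~\ref{closed}.

Now take $k=1$ and $L=u$. The morphism $\Phi$ is critical for $f=e^{-1/u^2}$ and is not critical for $f=0$, although the two problems have the same infinite jets along $\Phi$. In the first problem $\Phi$ is not normal, since $\xi=1$ satisfies $D\xi=0$ and $\ell(\xi)\ne0$. The same conclusions hold for $N$ a point, $F=\R$ and the anchor $f(u)\,\partial/\partial u$.

\section{Conclusions and outlook}

We have given a variational principle for an arbitrary source algebroid and compared its equations with criticality among all morphisms. The comparison is complete locally wherever the anchor of $F$ is nonzero. It is complete globally when $F$ is transitive or has no relatively compact leaf, and this includes the whole setting $F=TN$ of~\cite{M1}.

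For the action on $N$, we have not given a local criterion at the zeros of the anchor, nor a global one for intransitive algebroids with a relatively compact leaf. The last example shows that a criterion covering every $F$ cannot depend only on the jets of the data along $\Phi$, as those of Theorems~\ref{local}, \ref{charges}, \ref{twists} and~\ref{open} do. One may still hope for a version of Theorem~\ref{closed} for families of compact leaves.

\end{document}
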